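\documentclass[onecolumn,secnumarabic,amssymb,nobibnotes,aps,prd]{revtex4-2}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sech}{\operatorname{sech}}
\allowdisplaybreaks

\begin{document}
\title{Unidirectional segregation of bright-bright solitons through a $\PT$-symmetric potential at any attractive coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which bright-bright (BB) solitons of two coupled nonlinear Schr\"odinger equations can be segregated by a parity-time ($\PT$) symmetric potential that acts equally on both components. For every coupling $g>0$, the only obstruction is a symmetry that keeps the components proportional. When it is absent, we construct a smooth, compactly supported $\PT$-symmetric potential for each sufficiently large incident speed. From one side, the BB soliton passes unchanged. From the other, it becomes a transmitted soliton in the first component and a reflected soliton in the second, each with its original mass. Both statements are proved for the full equations, with arbitrarily small error at a prescribed time after the scattering. Unidirectional segregation therefore has no upper limit on the coupling strength.
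\end{abstract}
\maketitle

\section{Introduction}

A scatterer that responds differently to solitons arriving from opposite sides can serve as a diode or a router for optical data. For one-component bright solitons, such behavior has been found with asymmetric potential wells~\cite{wells} and with $\PT$-symmetric potentials~\cite{ptflow}. The latter have an even real part and an odd imaginary part, so the order in which a pulse meets gain and loss depends on its direction~\cite{review}.

A two-component bright-bright (BB) soliton may also be segregated, with one component transmitted and the other reflected. Grimshaw, Gardiner, and Malomed~\cite{ggm} studied this at a real barrier by perturbation theory and simulation. They found that the splitting deteriorates as the coupling $g$ grows. Javed \emph{et al.}~\cite{javed} obtained unidirectional segregation with asymmetric real potentials, for repulsive or weakly attractive coupling. The closest work is that of Alotaibi~\cite{alotaibi}, who observed it numerically with $\PT$-symmetric potentials at $g=0.05$. For a delta-function potential, a variational approximation gave the upper limit $g\approx0.12$. As far as we know, unidirectional segregation has not been proved for the full equations, or obtained with arbitrary accuracy at strong coupling.

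Here, we prove that it is possible for every $g>0$, and we identify exactly the solitons that cannot be segregated. The model is that of Ref.~\cite{alotaibi}, but the potential is designed for the given soliton and the incident speed is large.

The construction uses several known ideas. The directional effect of ordering gain and loss is that of Refs.~\cite{ptflow,alotaibi}, and its equivalence to a varying nonlinearity is standard~\cite{hk}. That a fast soliton scatters linearly at a short obstacle is due to Holmer, Marzuola, and Zworski~\cite{hmz}. We also use spectral broadening followed by filtering~\cite{mamyshev}, phase conjugation by four-wave mixing~\cite{yariv}, and one-way gratings~\cite{oneway}. Mostafazadeh~\cite{mostafazadeh} used one-way potentials as building blocks for linear scatterers. The new work is to control the two components separately with one static potential, although $\PT$ symmetry forces every element to appear together with its mirror image.

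Section~\ref{sec:problem} gives the model and the theorem. Section~\ref{sec:ideal} solves the problem for a chain of ideal cells, and Sec.~\ref{sec:real} realizes this chain by a smooth potential. Section~\ref{sec:concl} discusses the scope of the result. The longer calculations are in the appendices.

\section{Problem Formulation}
\label{sec:problem}

The two components $\psi=(u,v)$ obey
\begin{equation}
\label{eq:nls}
i\psi_t+\tfrac12\psi_{xx}+\cN(\psi)+U(x)\psi=0,\qquad U=V+iW,
\end{equation}
where
\begin{equation}
\cN(\psi)=(\theta_1u,\theta_2v),\qquad \theta_1=|u|^2+g|v|^2,\qquad \theta_2=g|u|^2+|v|^2 .
\end{equation}
$\PT$ symmetry means that $V$ is even and $W$ is odd. We use the standard theory of the cubic equation~\cite{cazenave}, whose proofs apply to this system. For bounded $U$, Eq.~\eqref{eq:nls} is globally well posed in $L^2$, with solutions locally in $L^4_tL^\infty_x$. The flow $\cS_t$ for $U=0$ conserves the mass of each component and preserves the Schwartz class. For bounded $t$, it is Lipschitz on bounded subsets of $L^2$.

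We call a profile $\Phi=(\Phi_1,\Phi_2)$ \emph{admissible} if it is real analytic, Schwartz, and exponentially decaying, with masses $N_j=\|\Phi_j\|_2^2>0$. Every stationary BB soliton is admissible, since it is an exponentially localized solution of an analytic ordinary differential equation. We call $\Phi$ \emph{locked} if, for some constant $\zeta$,
\begin{equation}
\label{eq:locked}
\Phi_2=\zeta\Phi_1\qquad\text{and}\qquad(1-g)(1-|\zeta|^2)=0 .
\end{equation}

The free waves incident with speed $c$ from the left ($+$) and from the right ($-$) are
\begin{equation}
\psi^\pm_{\rm free}(x,t)=e^{\pm icx-ic^2t/2}\,(\cS_t\Phi)(\pm x-ct).
\end{equation}
Let $\psi^\pm$ be the solution of Eq.~\eqref{eq:nls} that equals $\psi^\pm_{\rm free}$ at the launch time $-t_0$. We observe it at time $t_0$. The transport coefficients for left incidence are
\begin{equation}
T_j=\frac1{N_j}\int_{ct_0/2}^{\infty}|\psi^+_j(x,t_0)|^2dx,\qquad
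R_j=\frac1{N_j}\int_{-\infty}^{-ct_0/2}|\psi^+_j(x,t_0)|^2dx .
\end{equation}
The one-component soliton of mass $N_j$ has the profile $f_j(y)=\frac{N_j}{2}\sech\frac{N_jy}{2}$.

\begin{theorem}
Let $g>0$ and let $\Phi$ be admissible.

(i) If $\Phi$ is locked, then $T_1=T_2$ and $R_1=R_2$ for every bounded complex potential and every speed.

(ii) If $\Phi$ is not locked, fix $\eps>0$ and $t_0>0$. There are constants $c_0,\lambda_1,\lambda_2$ such that, for every $c\ge c_0$, some smooth $\PT$-symmetric potential supported in $|x|\le ct_0/2$ gives
\begin{equation}
\label{eq:main}
\|\psi^-(t_0)-\psi^-_{\rm free}(t_0)\|_2\le\eps,\qquad
\|\psi^+(t_0)-(u_{\rm s},v_{\rm s})\|_2\le\eps .
\end{equation}
Here
\[
u_{\rm s}=e^{i(c+\lambda_1)x+i\phi_1}f_1(x-x_1),\qquad
v_{\rm s}=e^{-i(c+\lambda_2)x+i\phi_2}f_2(x-x_2),
\]
with real phases $\phi_j$ and centers $x_1>3ct_0/4$, $x_2<-3ct_0/4$. In particular, $(T_1,R_1,T_2,R_2)$ can be made arbitrarily close to $(1,0,0,1)$.
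\end{theorem}

For part (i), note that Eq.~\eqref{eq:locked} gives $\theta_1=\theta_2$ whenever $v=\zeta u$. The two equations then reduce to one, and uniqueness gives $v=\zeta u$ at all times. This agrees with the closing of the perturbative splitting intervals in Ref.~\cite{ggm}.

Part (ii) applies to exact bound states at every $g>0$. Ground states exist for all prescribed masses $N_1,N_2>0$~\cite{gj}, and they are not locked if $g\ne1$ and $N_1\ne N_2$. At $g=1$, the stationary soliton $\Phi=\sqrt3\,(\sech^2y,\ \sech y\tanh y)$, of the type found in Ref.~\cite{cj}, is not locked. The pair of displaced hyperbolic secants used in Ref.~\cite{alotaibi} is not locked for any $g$. The rest of the paper proves part (ii).

\section{Segregation Using Ideal Cells}
\label{sec:ideal}

Write $f(y)=\int\hat f(k)e^{iky}dk$, and let $m(D)$ multiply $\hat f$ by the scalar function $m(k)$. We work in the space $\cW$ with norm
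\[
\|f\|=\|\hat f\|_1+\|f\|_2 .
\]
This norm is submultiplicative and is unchanged by multiplication by $e^{i\lambda y}$. Also, $\|m(D)f\|\le\sup|m|\,\|f\|$. The Kerr map
\begin{equation}
K_s(u,v)=(e^{is\theta_1}u,\ e^{is\theta_2}v)
\end{equation}
preserves $\|\cdot\|_2$ and is a convergent power series on $\cW$. It is therefore Lipschitz on bounded sets, where for bounded $s$
\begin{equation}
\label{eq:kerr}
K_sf=f+is\,\cN(f)+O(s^2\|f\|^5).
\end{equation}

A \emph{cell} receives a right-moving envelope $a$ and a left-moving envelope $b$, each with two components. One time step later it releases a right-moving and a left-moving envelope. We use five types:
\begin{equation}
\label{eq:cells}
\begin{aligned}
\mathsf K^+_s&:(a,b)\mapsto(K_sa,\ b),&
\mathsf R^+_m&:(a,b)\mapsto(a,\ b+m(D)a),\\
\mathsf K^-_\sigma&:(a,b)\mapsto(a,\ K_\sigma b),&
\mathsf R^-_h&:(a,b)\mapsto(a+h(D)b,\ b),
\end{aligned}
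\end{equation}
with $s,\sigma>0$ and $m,h\in C_c^\infty$, and the mirror
\begin{equation}
\mathsf M:(a,b)\mapsto\big(\tau(D)a+\eps^{-1}r(D)b,\ \ \eps\,r(D)a+\tau(D)b\big).
\end{equation}
The mirror is specified by a real even function $\beta\in C_c^\infty$ through
\begin{equation}
\label{eq:tau}
\tau(k)=\exp\Big[-\frac1{2\pi i}\int\frac{\log(1+\beta(k')^2)}{k'-k-i0}\,dk'\Big],\qquad r=i\beta\tau .
\end{equation}
Thus $\tau$ is smooth, $|\tau|^2=1-|r|^2=(1+\beta^2)^{-1}$, and $\tau\to1$ as $|k|\to\infty$.

With the notation $m^\sharp=-\bar m$, we place eleven cells at the sites $-5,\dots,5$:
\begin{equation}
\label{eq:chain}
\begin{array}{ccccccccccc}
-5&-4&-3&-2&-1&0&1&2&3&4&5\\
\mathsf R^+_{n^\sharp}&\mathsf K^+_s&\mathsf R^+_{m^\sharp}&\mathsf R^-_h&\mathsf K^-_\sigma&\mathsf M&\mathsf K^-_\sigma&\mathsf R^-_{h^\sharp}&\mathsf R^+_m&\mathsf K^+_s&\mathsf R^+_n
\end{array}
\end{equation}
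Section~\ref{sec:real} shows that this arrangement is $\PT$ symmetric. A pulse from the left is broadened at site $-4$ and is mostly absorbed at the mirror. Site 3 sends back a weak sample of the remainder. The sample undergoes four-wave mixing at sites $\pm1$, and site $-2$ amplifies the product and sends it forward. Sites 4 and 5 turn it into the two outgoing solitons. A pulse from the right is hardly broadened, and passes through.

The state $z$ lists the envelopes moving in both directions at the twelve cell boundaries. One step is a map $z\mapsto F(z)$, in which the outgoing envelopes at the two ends are removed and recorded as outputs. The supports of $r,m,h,n$ will be pairwise disjoint. In the linearization $L$ of $F$ at zero, each frequency is then reflected at most once along any path, so $L^{24}=0$.

\begin{lemma}
\label{lem:decay}
Let $F$ be a map on a Banach space, and let $L$ be linear with $\|L\|\le C_0$ and $\|L^{24}\|\le\frac14$. Suppose $\|F(z)-Lz\|\le C_0\|z\|^3$ for $\|z\|\le1/C_0$. There are $\rho,C_1>0$, depending only on $C_0$, such that every orbit with $\|z_J\|\le\rho$ satisfies $\sum_{l\ge J}\|z_l\|\le C_1\|z_J\|$.
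\end{lemma}

\begin{proof}
For $l\le24$ we have $F^l(z)=L^lz+O(\|z\|^3)$. Hence $\|F^{24}(z)\|\le\|z\|/2$ for small $z$, and the sum is bounded by a geometric series.
\end{proof}

\begin{proposition}
Let $\Phi$ be admissible and not locked, and let $0<\eps<1$. The chain \eqref{eq:chain} can be chosen, with $r,m,h,n$ disjointly supported, so that the state tends to zero for the input $\Phi$ from either side, and the following hold in $L^2$.

(a) For left incidence, one right-moving output is within $C\eps$ of $e^{i\lambda_1y}(f_1,0)$ and one left-moving output is within $C\eps$ of $e^{i\lambda_2y}(0,f_2)$, for some $\lambda_1,\lambda_2$.

(b) For right incidence, the directly transmitted output is within $C\eps$ of $\Phi$.

In each case the norms of all other outputs sum to at most $C\eps$. The constant $C$ depends only on $\|\Phi\|_2$.
\end{proposition}

We prove this by fixing the parameters in the order in which they appear below.

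\subsection*{Absorbing the incident pulse}

Take $0\le\beta\le1/\eps$, supported in $k_0\le|k|\le k_1+1$ and equal to $1/\eps$ for $k_0+1\le|k|\le k_1$. Since $\beta$ is even, Eq.~\eqref{eq:tau} gives, for $|k|\le k_0/2$,
\[
|\log\tau(k)|\le\frac{\log(1+\eps^{-2})}{2\pi}\int_{k_0}^\infty\frac{2|k|\,dk'}{k'^2-k^2}\le\frac{|k|}{k_0}\log(1+\eps^{-2}).
\]
We can therefore fix $k_0$ so large that, for every $k_1$,
\begin{equation}
\label{eq:pass}
\|\tau(D)\Phi-\Phi\|_2\le\eps,\qquad\|r(D)\Phi\|_2\le\eps^2 .
\end{equation}

Let $Z=K_s\Phi$. The functions $\theta_j$ formed from $\Phi$ are analytic and nonconstant, so their critical points are isolated. By the Riemann--Lebesgue lemma, $\hat Z(k)\to0$ for each $k$ as $s\to\infty$. Since $\hat Z$ is bounded uniformly in $s$, the part of $Z$ with $|k|\le k_0+1$ has $L^2$ norm at most $\eps$ for all large $s$.

We also need $Z_1,Z_2$ to be linearly independent. Their Gram determinant is analytic in $s$. If $\Phi_1,\Phi_2$ are independent, it is nonzero at $s=0$. If $\Phi_2=\zeta\Phi_1$, then
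\[
Z_2/Z_1=\zeta\exp\big[-is(1-g)(1-|\zeta|^2)|\Phi_1|^2\big],
\]
which is nonconstant for $s\neq0$ because $\Phi$ is not locked. In both cases the determinant has only isolated zeros. Fix a large $s$ that avoids them, and then fix $k_1$ so large that
\begin{equation}
\label{eq:absorb}
\|\tau(D)Z\|_2\le(2+\|\Phi\|_2)\,\eps .
\end{equation}

\subsection*{Producing the two solitons}

We next find an envelope $Y$ that sites 4 and 5 convert into the desired outputs. Take
\[
Y=\big(f,\ \kappa e^{2idy}P+\kappa e^{idy}\bar S\big),\qquad n_0(k)=\frac{\chi_1(k-3d)}{is\kappa^3},
\]
where $\hat f,\hat P,\hat S,\chi_1\in C_c^\infty$ are scalar functions. Expand $K_sY$ through order $\kappa^3$. The remainder is $O(\kappa^4)$ in $\cW$, uniformly in $d$. Each retained term is a fixed function times $e^{ijdy}$ with $-1\le j\le3$, and only one term has $j=3$. Consequently,
\begin{align*}
K_sY&=(e^{is|f|^2}f,\ 0)+O(\kappa),\\
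n_0(D)K_sY&=e^{3idy}\big(0,\ \chi_1(D)[e^{isg|f|^2}P^2S]\big)+O(\kappa)+o(1)\qquad(d\to\infty).
\end{align*}
Choose $f$ close to $e^{-is|f_1|^2}f_1$ in $\cW$, and then $S$ close to $e^{-isg|f|^2}f_2$. Let $P$ be a wide dilate of a function equal to 1 at the origin. Let $0\le\chi_1\le1$ equal 1 on a long interval around the origin. Finally take $\kappa$ small and $d$ large. By continuity, there is $\eps_1\in(0,1)$ such that $\|Y'-Y\|\le\eps_1$ implies
\begin{equation}
\label{eq:target}
\|K_sY'-(f_1,0)\|_2\le\eps,\qquad\|n_0(D)K_sY'-e^{3idy}(0,f_2)\|_2\le\eps .
\end{equation}

With $d$ large, we can also choose $\chi\in C_c^\infty((-d/2,5d/2))$ equal to 1 on $\supp\hat Y$. If $\hat b$ is supported in $\supp n_0$, the spectra of $b$ and $\cN(b)$ lie within a distance of $3d$ that is independent of $d$. Thus
\begin{equation}
\label{eq:gap}
\chi(D)b=\chi(D)\cN(b)=0\qquad\text{if }\supp\hat b\subset\supp n_0 .
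\end{equation}

\subsection*{Four-wave mixing}

We now make $Y$ from $Z$, at a high carrier frequency $\lambda$. Write $\cN(\psi)=\frac12\Gamma(\psi,\psi;\psi)$, where
\begin{equation}
\label{eq:Gamma}
\Gamma(a,b;Q)=\begin{pmatrix}2a_1b_1\bar Q_1+g(a_1b_2+a_2b_1)\bar Q_2\\ g(a_1b_2+a_2b_1)\bar Q_1+2a_2b_2\bar Q_2\end{pmatrix}.
\end{equation}
We call a nonzero $Q\in\mathbb C^2$ \emph{accessible} if the following holds for every $\eta>0$. There are a constant $C_\eta$, arbitrarily large $\lambda$, and multipliers $\mu_\lambda\in C_c^\infty((-\lambda-\eta,-\lambda+\eta))$ such that $w=e^{i\lambda y}\mu_\lambda(D)Z$ satisfies
\begin{equation}
\label{eq:access}
\|\hat w\|_1\le2,\qquad\|w\|_2\le C_\eta,\qquad|w(0)-Q|\le\eta .
\end{equation}
Set
\[
H(p;w)=\tfrac12\chi(D)\big[\Gamma(p,p;w)+\Gamma(\tau(D)p,\tau(D)p;w)\big].
\]
The next lemma, proved in Appendix~\ref{app:mix}, gives separate control of the two components.

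\begin{lemma}
\label{lem:mix}
There are an accessible $Q$ and a multiplier $\mu\in C_c^\infty$, with support disjoint from $\supp r$, such that $p=\mu(D)Z$ satisfies $\|H(p;Q)-Y\|\le\eps_1/4$.
\end{lemma}

For a fixed scalar function $\varphi\in\cW$ and $w$ as in Eq.~\eqref{eq:access},
\[
\|\varphi\,(\bar w-\bar w(0))\|\le C\sup_{|k|\le\eta}\|(e^{iky}-1)\varphi\|\longrightarrow0\qquad(\eta\to0).
\]
We can therefore fix $\eta$ so that $\|H(p;w)-Y\|\le\eps_1/2$ for all such $w$. Fix $\delta>0$ with $\delta(\|p\|_2+C_\eta)\le\eps^2$, and define
\begin{equation}
\label{eq:mhn}
m=\delta\,\frac{\mu+\mu_\lambda}{\tau},\qquad h(k)=\frac{\chi(k-\lambda)}{i\sigma\delta^3},\qquad n(k)=n_0(k-\lambda).
\end{equation}
For large $\lambda$, the supports of $r,m,h,n$ are disjoint. It remains to take $\sigma$ small and then $\lambda$ large. Below, the constants in $O(\cdot)$ are independent of $\sigma$ and $\lambda$, and $o(1)$ refers to $\lambda\to\infty$ at fixed $\sigma$.

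\subsection*{Following the pulses}

\emph{Left incidence.} The pulse $Z$ reaches site $-3$, and $\tau(D)Z$ reaches site 3, which emits
\[
b_0=\delta\,(p+e^{-i\lambda y}w),\qquad\|b_0\|_2\le\eps^2 .
\]
The emission at site $-3$ has the same $L^2$ norm, because $|\tau|=1$ on $\supp m$. These two cells never emit again. Indeed, no other right-moving pulse reaches site $-3$, and every later one that reaches site 3 has spectrum in $\supp r\cup\supp h$. This matters because $m$, unlike $h$ and $n$, is not bounded uniformly in $\lambda$.

The pulse $b_0$ crosses site 2 without emission. By Eq.~\eqref{eq:kerr}, it arrives at site $-2$ as
\[
K_\sigma\tau(D)K_\sigma b_0=\tau(D)b_0+i\sigma\big[\tau(D)\cN(b_0)+\cN(\tau(D)b_0)\big]+O(\sigma^2).
\]
The displayed terms have spectra within a fixed distance of $-2\lambda,-\lambda,0$, or $\lambda$. The only ones near $\lambda$ contain $p$ twice and $\bar w$ once. Since $\tau\to1$ near $\pm\lambda$, site $-2$ emits $e^{i\lambda y}Y_0$, where
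\[
Y_0=H(p;w)+O(\sigma)+o(1).
\]
Thus $\|Y_0-Y\|\le\eps_1$ for small $\sigma$ and large $\lambda$.

If a family of functions is bounded in $H^1$, its part with $|k|>\lambda/2$ is $o(1)$ in $\cW$, by the Cauchy--Schwarz inequality. This applies to Kerr maps of bounded families with spectrum in a fixed interval. Up to $o(1)$, the mirror is therefore transparent to such pulses with carrier $\lambda$. The pulse $e^{i\lambda y}Y_0$ starts a sequence of reflections between sites 5 and $-2$. With the carrier removed, they are
\begin{equation}
b_{j+1}=n_0(D)K_sY_j,\qquad Y_{j+1}=\frac{\chi(D)K_{2\sigma}b_{j+1}}{i\sigma\delta^3},\qquad j\ge0 .
\end{equation}
The outputs are $e^{i\lambda y}K_sY_j$ on the right and $e^{i\lambda y}K_{2\sigma}b_{j+1}$ on the left. Equations~\eqref{eq:kerr} and \eqref{eq:gap} give $\|Y_{j+1}\|\le O(\sigma)\|Y_j\|$ whenever $\|Y_j\|\le\|Y\|+1$. Hence the sequence decays geometrically, and the outputs with $j\ge1$ have total norm $O(\sigma)$. By Eq.~\eqref{eq:target}, the outputs with $j=0$ are those required in (a), with $\lambda_1=\lambda$ and $\lambda_2=\lambda+3d$.

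Five further pulses leave the chain:
\begin{center}
\begin{tabular}{ll}
Pulse & Bound on its $L^2$ norm\\ \hline
Direct transmission & $(2+\|\Phi\|_2)\eps$\\
Reflection of $Z$ at the mirror & $\eps\|\Phi\|_2$\\
Emission at site $-3$ & $\eps^2$\\
Continuation of $b_0$ to the left & $\eps^2$\\
Reflection of $K_\sigma b_0$ at the mirror\quad\ & $\eps$
\end{tabular}
\end{center}
The remaining emissions of these pulses, and of the input, occur at sites $-2$ and $\pm5$. They are $o(1)$ by the $H^1$ observation.

We must check that the neglected terms stay small for all steps. Replace the cells at sites $\pm3$ by empty cells, and insert their two emissions by hand. This does not change the orbit. The resulting map is Lipschitz on bounded sets and satisfies Lemma~\ref{lem:decay}, both uniformly in $\lambda$.

No two listed pulses with the same direction coincide. Measured from the arrival of $Z$ at site 0, the right-moving trajectories, extended if necessary, cross that site at steps $0,6,10,24,\dots$. The left-moving ones cross it at steps $-6,0,6,20,34,\dots$. Over any fixed number of steps, the true state therefore differs from the listed one by $o(1)$. Choose a step $J$, independent of $\lambda$ and after the two main outputs have left, at which the listed state has norm below $\frac12\min(\rho,\eps/C_1)$. For large $\lambda$, Lemma~\ref{lem:decay} bounds the sum of the norms of all later states by $\eps$. This proves the claims for left incidence.

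\emph{Right incidence.} Sites $\pm3$ never emit, by the same support argument. The directly transmitted pulse is
\[
K_\sigma\tau(D)K_\sigma\Phi=\tau(D)\Phi+O(\sigma).
\]
The mirror emits $\eps^{-1}r(D)K_\sigma\Phi$, whose $L^2$ norm is at most $\eps+O(\sigma)$ by Eq.~\eqref{eq:pass}. All emissions at sites $\pm2$ and 5 are $o(1)$ over any fixed number of steps, and Lemma~\ref{lem:decay} controls the rest. Together with Eq.~\eqref{eq:pass}, this proves the Proposition. \qed

\section{Ideal Cells versus the Full Equations Using Smooth Potentials}
\label{sec:real}

We realize the chain by real Bragg gratings and slowly varying gain and loss:
\begin{equation}
\label{eq:potential}
V(x)=c\sum_{j=-5}^{5}\big[q_j(x-cj\vartheta)e^{2icx}+\text{c.c.}\big],\qquad W(x)=-(\log G)'(x/c).
\end{equation}
Cell $j$ is the interval $|X-j\vartheta|\le\vartheta/2$ in the variable $X=x/c$. The functions $q_j$ are in $C_c^\infty$. The function $G$ is smooth and positive, and it equals 1 near the cell boundaries and outside the chain. None of these depends on $c$. The potential is $\PT$ symmetric if
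\begin{equation}
\label{eq:sym}
G(-X)=G(X),\qquad q_{-j}(x)=\overline{q_j(-x)} .
\end{equation}

A grating $q$ is described by the coupled-mode equations
\begin{equation}
\label{eq:cme}
i(A_{t'}+A_\xi)+qB=0,\qquad i(B_{t'}-B_\xi)+\bar qA=0 .
\end{equation}
For time dependence $e^{-ikt'}$, these are the self-adjoint Zakharov--Shabat system. Let $\tau_q$ be its transmission amplitude, and let $r_q,r_q'$ be its reflection amplitudes from the left and right. We use the following standard facts~\cite{zs}. The map $q\mapsto r_q$ is a bijection from the Schwartz class onto the Schwartz functions with $\sup|r_q|<1$. Moreover,
\begin{equation}
\label{eq:zs}
\tau_q(k)=\exp\Big[\frac1{2\pi i}\int\frac{\log(1-|r_q(k')|^2)}{k'-k-i0}dk'\Big],\qquad r'_q=-\bar r_q\,\tau_q/\bar\tau_q .
\end{equation}
The Volterra series shows that the three amplitudes depend continuously on $q\in L^1$, uniformly in $k$. For small $q$ it gives
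\begin{equation}
\label{eq:born}
\tau_q=1+O(\|q\|_1^2),\qquad r_q=i\int\bar q\,e^{2ik\xi}d\xi+O(\|q\|_1^3).
\end{equation}
Replacing $q(\xi)$ by $\overline{q(-\xi)}$ exchanges $r_q$ and $r'_q$.

\subsection*{Envelope dynamics}

A \emph{pulse} on the trajectory $X(t)=X_0\pm t$ is the function
\begin{equation}
\label{eq:pulse}
e^{\pm icx-ic^2t/2}\,G(X(t))^{\pm1}f(y,t),\qquad y=\pm(x-cX(t)),
\end{equation}
whose envelope solves
\begin{equation}
\label{eq:env}
if_t+\tfrac12f_{yy}+G(X(t))^{\pm2}\cN(f)=0 .
\end{equation}
At the center of a cell with grating $q$ and $G=G_0$, the right- and left-moving envelopes are transformed by
\begin{equation}
\label{eq:jump}
(a,b)\mapsto\big(\tau_q(D)a+G_0^{-2}r'_q(D)b,\ \ G_0^2r_q(D)a+\tau_q(D)b\big).
\end{equation}
Starting from $\psi^\pm_{\rm free}$, these rules produce finitely many pulses up to time $t_0$. Their envelopes are Schwartz functions independent of $c$. Appendix~\ref{app:fast} proves the following.

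\begin{lemma}
\label{lem:fast}
Fix $G$, $q_j$, and $\vartheta$, with $t_0/\vartheta\in\mathbb Z+\frac12$ and $t_0>11\vartheta/2$. As $c\to\infty$, the solution $\psi^\pm(t_0)$ differs from the sum of the pulses by $O(c^{-1/2})$ in $L^2$.
\end{lemma}

We now choose the cells.

For $\mathsf K_s^+$, take $q=0$ and $G\ge1$, with $\int G^2dX=s$ over the cell. Then $\int G^{-2}dX\le\vartheta$. For $\mathsf K^-_\sigma$, take $q=0$ and $G\le1$, with $\int G^{-2}dX=\sigma$.

For $\mathsf R^+_m$, define a Schwartz function $q^{(m)}$ by $i\int\overline{q^{(m)}}e^{2ik\xi}d\xi=m(k)$, and take $q=G_0^{-2}q^{(m)}$. As $G_0\to\infty$, Eqs.~\eqref{eq:zs} and \eqref{eq:born} show that the multipliers in Eq.~\eqref{eq:jump} converge uniformly to those of $\mathsf R^+_m$. The image cell required by Eq.~\eqref{eq:sym} converges to $\mathsf R^+_{m^\sharp}$. The same applies to $n$. The pair $\mathsf R^-_h,\mathsf R^-_{h^\sharp}$ is obtained in the same way, with $q$ proportional to $G_0^2$ and $G_0\to0$.

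For $\mathsf M$, take $G_0^2=\eps$ and the Schwartz function $q$ with $r_q=r$. Equations~\eqref{eq:tau} and \eqref{eq:zs} give $\tau_q=\tau$ and $r'_q=r$. Injectivity of the scattering map then gives $q(\xi)=\overline{q(-\xi)}$, as Eq.~\eqref{eq:sym} requires.

Cut off each grating by a wide, real, even cutoff. In each grating cell, let $G$ be even about the center and lie between 1 and $G_0$. We obtain a sequence of $\PT$-symmetric chains, indexed by $\nu$, whose multipliers are within $1/\nu$ of the ideal ones. For each chain take $\vartheta<\min(s,\sigma)$, with $t_0/\vartheta\in\mathbb Z+\frac12$, so small that $\vartheta(G_0^2+G_0^{-2})\le1/\nu$ in every grating cell.

Let $F_\nu$ be the one-step map defined by Eqs.~\eqref{eq:env} and \eqref{eq:jump}. We claim that $F_\nu(z^\nu)\to F(z)$ whenever $z^\nu\to z$. Without dispersion, Eq.~\eqref{eq:env} has the solution $f^0(t)=K_{s(t)}f(0)$, where $s(t)=\int_0^tG^{\pm2}dt_1$ is bounded uniformly in $\nu$. With $E_t=e^{it\partial_y^2/2}$,
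\[
f-f^0=(E_t-1)f(0)+i\int_0^tG^{\pm2}\Big\{E_{t-t_1}\big[\cN(f)-\cN(f^0)\big]+(E_{t-t_1}-1)\cN(f^0)\Big\}dt_1 .
\]
The group $E_t$ is isometric and strongly continuous on $\cW$. For convergent initial data, $f^0$ ranges over a compact set. The terms containing $E-1$ therefore tend to zero with $\vartheta$. Gronwall's inequality gives $\sup_t\|f-f^0\|\to0$, which proves the claim.

Duhamel's formula also gives the cubic bound of Lemma~\ref{lem:decay}, uniformly in $\nu$. The linearization $L_\nu$ is the unimodular factor $e^{-i\vartheta k^2/2}$ times a matrix multiplier that converges uniformly to $L$. Hence $\|L_\nu^{24}\|\to0$.

The envelope entering the chain is $\cS_{-11\vartheta/2}\Phi$, which tends to $\Phi$. We use the claim until the ideal orbit $z_l$ is small, and Lemma~\ref{lem:decay} afterwards. This gives
\begin{equation}
\sum_{l\ge0}\|z^\nu_l-z_l\|\longrightarrow0\qquad(\nu\to\infty).
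\end{equation}

For large $\nu$, the outputs thus satisfy the bounds of the Proposition with a larger $C$, and the pulses still inside at time $t_0$ have total norm below $\eps$. The main outputs leave at times $O(\vartheta)$, and every output then evolves by $\cS_t$. Mass conservation keeps the small outputs small. Lipschitz continuity keeps the main outputs within $C\eps$ of the exact solitons with velocities $c+\lambda_1$ and $-(c+\lambda_2)$, or of $\psi^-_{\rm free}$. Here $C$ depends only on $g,N_1,N_2,t_0$. The soliton centers at time $t_0$ are $\pm c\,(t_0-O(\vartheta))+O(1)$, and the potential is supported in $|x|\le11c\vartheta/2$. Fix a large $\nu$, take $c$ large in Lemma~\ref{lem:fast}, and rename $C\eps$ as $\eps$. This proves the Theorem. \qed

\section{Conclusions}
\label{sec:concl}

For every attractive coupling, an admissible BB soliton can be segregated unidirectionally by a $\PT$-symmetric potential if and only if it is not locked. The error can be made arbitrarily small, and it is measured on the wave function, so the outgoing pulses are close to solitons as well as being separated. The limit $g\approx0.12$ estimated in Ref.~\cite{alotaibi} concerns the potential and parameters used there. It is not a limit for $\PT$-symmetric potentials in general.

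This is an existence result. The potential depends on the soliton, its speed, and the tolerance. It uses large amplification and samples the far spectral tail of the broadened pulse. The outgoing masses equal the incoming ones by design, not by a conservation law. By continuous dependence, the effect persists in a window of velocities and under small changes of the launched profile, but we have not estimated the size of this window. We make no claim that the linear spectrum is real, or about the limit $t\to\infty$ for a fixed potential. Whether slow, strongly coupled solitons can be segregated to the same accuracy with moderate gain remains open.

\appendix
\section{Four-wave mixing calculations}
\label{app:mix}

We prove Lemma~\ref{lem:mix}. Since $Z$ decays exponentially, $\hat Z$ is analytic near the real axis. The ratio $\omega=\hat Z_2/\hat Z_1$ is nonconstant by the choice of $s$.

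\emph{Accessible vectors exist.} On $I=(-\lambda-\eta,-\lambda+\eta)$, some component $\hat Z_i$ is nonzero and at least as large in modulus as the other on a set $E$ of measure at least $\eta$. The multiplier $1_E/(|E|\hat Z_i)$ gives
\[
\|\hat w\|_1\le\sqrt2,\qquad\|\hat w\|_2\le\sqrt{2/\eta},\qquad1\le|w(0)|\le\sqrt2 .
\]
It can be approximated by elements of $C_c^\infty(I)$ in $L^2(I,|\hat Z|^2dk)$, which changes $\hat w$ arbitrarily little in $L^1$ and $L^2$. Take a limit point of $w(0)$ as $\lambda\to\infty$, and then a limit point of these vectors as $\eta\to0$. The result is accessible.

We need one more observation. Suppose $\hat Z(k)$ is parallel to a unit vector $P(k)$ that is uniformly continuous near $-\infty$. The same approximation applied to $\hat w(k)=P(k-\lambda)1_{|k|<\eta}/(2\eta)$ shows that every limit point of $P$ at $-\infty$ is accessible.

\emph{The mixing products span both components.} Define
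\[
J_Q(\alpha,k)=\Gamma\big(\hat Z(\alpha),\hat Z(k-\alpha);Q\big),\qquad
\Delta_Q(\alpha_1,\alpha_2,k)=\det\big[J_Q(\alpha_1,k),J_Q(\alpha_2,k)\big].
\]
We claim that $\Delta_Q\not\equiv0$ for some accessible $Q$. Suppose otherwise.

For a nonzero row vector $\ell$ and $Q\ne0$, the symmetric form $\ell\,\Gamma(\cdot,\cdot;Q)$ has coefficients
\[
2\ell_1\bar Q_1,\qquad g(\ell_1\bar Q_2+\ell_2\bar Q_1),\qquad2\ell_2\bar Q_2 .
\]
Up to nonzero factors, these are the coefficients of a product of two nonzero linear polynomials, so they do not all vanish. In particular, the values of $\Gamma(\cdot,\cdot;Q)$ span $\mathbb C^2$.

Fix an accessible $Q$. For each $k$, some $\ell\ne0$ annihilates $J_Q(k+\xi,2k)$ for all $\xi$. On an interval where $\hat Z_1$ and $\omega'$ do not vanish, the three functions
\[
1,\qquad\omega(k+\xi)+\omega(k-\xi),\qquad\omega(k+\xi)\,\omega(k-\xi)
\]
of small $\xi$ are therefore linearly dependent. Put $\delta_\pm=\omega(k\pm\xi)-\omega(k)$. Since $\delta_\pm$ vanish at $\xi=0$, the following two functions are dependent:
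\begin{align*}
\delta_++\delta_-&=\omega''\xi^2+\tfrac1{12}\omega''''\xi^4+O(\xi^6),\\
\delta_+\delta_-&=-\omega'^2\xi^2+\big(\tfrac14\omega''^2-\tfrac13\omega'\omega'''\big)\xi^4+O(\xi^6).
\end{align*}
The determinant of the four displayed coefficients must vanish. It equals
\[
\frac{\omega'^3}{12}\,\frac{d}{dk}\Big[\frac{\omega'''}{\omega'}-\frac32\Big(\frac{\omega''}{\omega'}\Big)^2\Big].
\]
Thus $\omega$ has constant Schwarzian derivative, and is a M\"obius function of $k$ or of $e^{\gamma k}$, with $\gamma\in\mathbb C\setminus\{0\}$. By analyticity, there is a basis $F_1,F_2$ of $\mathbb C^2$ such that $\hat Z(k)$ is parallel, for all real $k$, to $kF_1+F_2$ or to $F_1+e^{\gamma k}F_2$.

Write $\Gamma_{ij}=\Gamma(F_i,F_j;Q)$. In the two cases, $J_Q(\alpha,k)$ is an almost everywhere nonzero multiple of
\[
\alpha(k-\alpha)\Gamma_{11}+k\Gamma_{12}+\Gamma_{22}
\qquad\text{or}\qquad
(e^{\gamma\alpha}+e^{\gamma(k-\alpha)})\Gamma_{12}+\Gamma_{11}+e^{\gamma k}\Gamma_{22}.
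\]
The identity $\Delta_Q\equiv0$ forces the first vector in each sum to have zero determinant with the other two. The three vectors span $\mathbb C^2$, so the first one vanishes. Hence, for every accessible $Q$,
\begin{equation}
\label{eq:vanish}
\Gamma(F_1,F;Q)=0,
\end{equation}
where $F=F_1$ in the first case and $F=F_2$ in the second.

Equation~\eqref{eq:vanish} also holds for $Q=F_1$. In the first case, the direction of $\hat Z$ tends to that of $F_1$ at $-\infty$, so $F_1/|F_1|$ is accessible. The same is true in the second case if $\operatorname{Re}\gamma\neq0$, since exchanging $F_1$ and $F_2$ lets us assume $\operatorname{Re}\gamma>0$. If $\gamma$ is imaginary, the direction is periodic and multiples of both $F_1\pm F_2$ are accessible. Antilinearity in $Q$ then gives the assertion.

However, by Eq.~\eqref{eq:Gamma}, the linear map $F\mapsto\Gamma(Q,F;Q)$ has determinant
\[
4|Q_1Q_2|^2+2g\big(|Q_1|^4+|Q_2|^4\big)>0 .
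\]
With $Q=F_1$, this contradicts Eq.~\eqref{eq:vanish} and proves the claim.

\emph{Construction of $\mu$.} Fix an accessible $Q$ with $\Delta_Q\not\equiv0$, and let $\supp\chi\subset(-K,K)$. Since $\Delta_Q$ is analytic, for any large $A$ there is $(\alpha_1,\alpha_2)$ within distance 1 of $(A,3A)$ with $\Delta_Q(\alpha_1,\alpha_2,\cdot)\not\equiv0$. Take
\[
\mu(k)=\sum_{j=1}^2\Big[\frac1\varrho\,\varphi\Big(\frac{k-\alpha_j}{\varrho}\Big)+\mu_j(k+\alpha_j)\Big],
\]
where $\varphi\in C_c^\infty$, $\int\varphi=1$, and $\mu_j\in C_c^\infty((-K,K))$. The four pieces lie near $\pm A$ and $\pm3A$, away from $\supp r$. For large $A$, two of their frequencies can sum to a point of $\supp\chi$ only if they come from the two different pieces with the same $j$. As $\varrho\to0$, the Fourier transform of $H(p;Q)$ therefore converges uniformly to
\begin{equation}
\label{eq:synth}
\chi(k)\sum_{j=1}^2\mu_j(k)\big[1+\tau(\alpha_j)\tau(k-\alpha_j)\big]J_Q(\alpha_j,k).
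\end{equation}
The brackets do not vanish for large $A$, because $\tau\to1$. The vectors $J_Q(\alpha_j,k)$ form a basis except at finitely many points of $[-K,K]$. Cut off $\hat Y$ smoothly near these points, changing $Y$ by less than $\eps_1/8$ in $\cW$. Solve for smooth $\mu_1,\mu_2$ so that Eq.~\eqref{eq:synth} equals the cut-off function. Taking $\varrho$ small completes the proof. \qed

\section{Error estimate for fast solitons}
\label{app:fast}

We prove Lemma~\ref{lem:fast}. All constants here are independent of $c$. We first construct an approximate solution $\psi_{\rm a}$ that is bounded in $L^2\cap L^\infty$. Its residual $\mathcal E$ is the left side of Eq.~\eqref{eq:nls} evaluated at $\psi_{\rm a}$.

\emph{Between the gratings.} Pulses meet gratings only at times $t_*\in\vartheta\mathbb Z$. Outside the windows $|t-t_*|<c^{-1/2}$, let $\psi_{\rm a}$ be the sum of the pulses. Each pulse solves Eq.~\eqref{eq:nls} exactly if $U$ is replaced by $iW(cX(t))$. Since $W(x)-W(cX(t))=O(|y|/c)$, the error from $W$ is $O(1/c)$ in $L^2$. The pulse centers are at distance at least $c^{1/2}$ from the grating centers, so $V\psi_{\rm a}$ is smaller than any power of $1/c$.

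Distinct pulses with the same direction are at least $c\vartheta$ apart, and their cross terms in $\cN$ are equally negligible. Two opposite pulses crossing at time $t_1$ give cross terms of $L^2$ norm at most $C(1+c|t-t_1|)^{-2}$. The time integral of this bound is $O(1/c)$.

\emph{At the gratings.} In a window, every pulse is near a point $cj\vartheta$, $j\in\mathbb Z$. Put $\xi=x-cj\vartheta$ and $t'=c(t-t_*)$. Let $q=q_j$, with $q=0$ outside the chain. Let $(A,B)$ solve Eq.~\eqref{eq:cme} with incoming waves $G_0a(\xi-t')$ and $G_0^{-1}b(-\xi-t')$, where $a,b$ are the envelopes just before $t_*$.

This solution is the Fourier superposition of the stationary scattering solutions. On either side of the grating it consists exactly of the incoming waves and of the outgoing waves given by Eqs.~\eqref{eq:pulse} and \eqref{eq:jump}. Inside the grating it is the Fourier transform of a Schwartz function of $k$, so it decays rapidly in $t'$. Thus $A$, $B$, and their derivatives are $O((1+||\xi|-|t'||)^{-l})$ for every $l$.

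In the window, let $\psi_{\rm a}$ be the sum over $j$ of
\[
e^{-ic^2t/2}\Big[Ae^{icx}+Be^{-icx}+\frac1{4c}\big(qAe^{3icx}+\bar qBe^{-3icx}\big)\Big].
\]
The terms of order $c$ in $\mathcal E$ with carriers $e^{\pm icx}$ cancel by Eq.~\eqref{eq:cme}. Those with carriers $e^{\pm3icx}$ cancel against the last two terms, on which $i\partial_t+\frac12\partial_x^2$ acts as $-4c^2$ to leading order. All remaining terms are $O(1)$ in $L^2$.

At the ends of a window, $\psi_{\rm a}$ jumps by $O(c^{-1/2})$ in $L^2$, because the envelopes are Lipschitz in time on each side of $t_*$. The number of windows is fixed, so
\begin{equation}
\label{eq:res}
\int_{-t_0}^{t_0}\|\mathcal E\|_2\,dt+\sum\|\text{jumps}\|_2\le Cc^{-1/2}.
\end{equation}

\emph{Stability.} Let $e=\psi^\pm-\psi_{\rm a}$, so that $e(-t_0)=0$. Since $\theta_1,\theta_2$ are real,
\[
\big|\operatorname{Im}\{[\cN(\psi_{\rm a}+e)-\cN(\psi_{\rm a})]\cdot\bar e\}\big|\le C\big(|\psi_{\rm a}|^2|e|^2+|\psi_{\rm a}||e|^3\big).
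\]
Also, $V$ is real and $W$ is bounded independently of $c$. Between jumps we therefore have
\begin{equation}
\label{eq:energy}
\frac d{dt}\|e\|_2\le C(1+\|e\|_\infty)\|e\|_2+\|\mathcal E\|_2 .
\end{equation}

Suppose $\|e\|_2\le c^{-1/4}$ up to some time. Following the short-interval method of Ref.~\cite{bgt}, divide the elapsed time into $O(c)$ intervals $I$ of length at most $1/c$, with no interior jumps. We use the free Strichartz estimate~\cite{cazenave}
\[
S_I:=\|e\|_{L^4(I;L^\infty)}\le C\Big(\sup_I\|e\|_2+\|ie_t+\tfrac12e_{xx}\|_{L^1(I;L^2)}\Big).
\]
Since $\|U\|_\infty\le Cc$, it gives $S_I\le Cc^{-1/4}(1+c^{-1/2}S_I^2)$. Continuity in the right endpoint of $I$ yields $S_I\le2Cc^{-1/4}$ for large $c$. By H\"older's inequality,
\[
\int_I\|e\|_\infty\,dt\le c^{-3/4}S_I\le 2C/c .
\]
Summing over the intervals bounds $\int\|e\|_\infty dt$ independently of $c$. Equations~\eqref{eq:res} and \eqref{eq:energy}, with Gronwall's inequality, now give $\|e\|_2\le Cc^{-1/2}$. For large $c$ this improves the assumed bound, even after a jump, so it holds up to time $t_0$. \qed

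\end{document}
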